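\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{A short proof of the Kosov--Zhukova total variation estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosov and Zhukova estimated the total variation distance between the laws of
$\R^k$-valued Sobolev mappings on a Gaussian space, under a small-ball bound
for the Malliavin determinant. We give a short proof of their theorems, with
the same exponents and with constants that are no worse. The Malliavin
determinant is the squared length of the form
$\dd f_1\wedge\dots\wedge\dd f_k$, and we integrate by parts against this form
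as one does against $\nabla f$ in the scalar case. One inequality then gives
both the bound by the Kantorovich--Rubinstein distance and the bound by the
Sobolev distance, the latter under weaker hypotheses than before.
\end{abstract}

\maketitle

\section{Results}

Let $\gamma$ be a centered Radon Gaussian measure on a locally convex space.
We write $\E$ for the integral and $\|\cdot\|_p$ for the $L^p$ norm with
respect to $\gamma$. Pointwise norms $|\cdot|$ are Euclidean or
Hilbert--Schmidt. The Sobolev spaces $W^{1,p}$ and $W^{2,p}$ are the usual
completions of the cylindrical $C_b^\infty$ functions, with
$\|F\|_{W^{1,p}}=\|F\|_p+\|\nabla F\|_p$. The Ornstein--Uhlenbeck operator $L$
is bounded from $W^{2,p}$ to $L^p$ for $1<p<\infty$ \cite[Theorem~5.7.1]{B}.

The Malliavin determinant of $f=(f_1,\dots,f_k)$ is
$\Delta_f=\det(\langle\nabla f_i,\nabla f_j\rangle)_{i,j\le k}$. With
$\varphi$ ranging over $C_0^\infty(\R^k)$, put
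\begin{align*}
\TV(f,g)&=\sup\{\E[\varphi(f)-\varphi(g)]:\ |\varphi|\le1\},\\
d_r(f,g)&=\sup\{\E[\varphi(f)-\varphi(g)]:\ |D^j\varphi|\le1
   \text{ for }0\le j\le r\},\\
\sigma_f(t)&=\sup\{\E\,\partial_\theta\varphi(f):\ |\theta|=1,\
   |\varphi|\le t,\ |\partial_\theta\varphi|\le1\}.
\end{align*}
Thus $d_1$ is the bounded Kantorovich--Rubinstein distance. A bound
$\sigma_f(t)=O(t^\alpha)$ expresses Nikolskii--Besov regularity of order
$\alpha$ for the law of $f$. The hypotheses, with $a,b>0$, are
\begin{gather}
f_j\in W^{2,p}\quad\text{and}\quad
\|\nabla f_j\|_p,\ \|D^2f_j\|_p,\ \|Lf_j\|_p\le b
\qquad(1\le j\le k),\tag{B}\label{B}\\
\gamma(\Delta_f\le\varepsilon)\le a\varepsilon^\varkappa
\qquad(\varepsilon>0).\tag{S}\label{S}
\end{gather}

\begin{theorem}\label{main}
Let $p\ge2k$, $q=p/(p-2k+1)$ and $0<\varkappa<q$. Set
\[
\alpha=\frac{p\varkappa}{p+(2k-1)\varkappa},\qquad
M=2\Bigl(\frac{20k\,a^{1/\varkappa}b^{2k-1}}{1-\alpha}\Bigr)^{\alpha}.
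\]
\begin{enumerate}
\item[(a)] If $f$ satisfies \eqref{B} and \eqref{S}, then
$\sigma_f(t)\le Mt^\alpha$ for all $t>0$.
\item[(b)] If $f$ and $g$ both satisfy \eqref{B} and \eqref{S}, then for every
integer $r\ge1$
\[
\TV(f,g)\le\bigl(6\sqrt k\,M+2\sqrt{r!}\,\bigr)\,d_r(f,g)^{\alpha/(r+\alpha)}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sob}
Let $p>2k$, $0<\varkappa<p/(p-2k)$ and $\beta=p\varkappa/(p+2k\varkappa)$.
Let $f$ satisfy \eqref{B} and \eqref{S}. Let $g$ be any $\R^k$-valued mapping
with components in $W^{1,p}$, and put $\rho=\max_j\|f_j-g_j\|_{W^{1,p}}$. Then
\[
\TV(f,g)\le
4\Bigl(\frac{33k^{3/2}a^{1/\varkappa}b^{2k-1}\rho}{1-\beta}\Bigr)^{\beta}.
\]
\end{theorem}

The consequences for polynomial mappings are stated in Corollary~\ref{poly}.

\subsection*{Previous results}
Theorem~\ref{main} is due to Kosov and Zhukova
\cite[Theorems~4.1 and~5.1]{KZ}, with larger constants. It improved Kosov's
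regularity exponent $p\varkappa/(2p+(4k-1)\varkappa)$ \cite{K19}; for $k=1$ the
exponent $\alpha$ was already obtained in \cite{K19}. The exponent in
Theorem~\ref{sob} is that of \cite[Theorem~6.3]{KZ}, which assumes in addition
that $p>6k$, that $\varkappa<1$, and that $g$ satisfies \eqref{B}. Qualitative
results on convergence in variation under $W^{1,p}$ convergence appear
in~\cite{ABP}.

For polynomial mappings of degree $d$, bounds for $\TV$ by a power of $d_1$
were obtained by Nourdin and Poly \cite{NP} for $k=1$, and by Nourdin, Nualart
and Poly \cite{NNP} for all $k$. The exponent was raised to any number below
$1/(4k(d-1)+1)$ in \cite{BKZ}, and to $1/(2k(d-1)+1)$, up to a logarithm, in
\cite{KZ}. Kosov and Zhukova have since reached $1/(k(d-1)+2)$ in \cite{KZ2},
with a different nondegeneracy parameter and non-explicit constants. That proof
uses slicing, compactness and localization. It is specific to polynomials and
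does not give Theorems~\ref{main} and~\ref{sob}, and we do not reprove its
result.

\subsection*{What is new}
The main contribution is the proof. In \cite{KZ} the Malliavin matrix is
inverted through its adjugate $A_f$. One then has to differentiate $A_f$, and
to recover a hidden factor $\sqrt{\Delta_f}$ in each of $A_f\,Df$ and
$\nabla\Delta_f$. For the Sobolev distance, a second and longer argument
replaces the components of $f$ by those of $g$ one at a time and controls the
Malliavin determinants of all the intermediate mappings.

We work instead with $\omega=\dd f_1\wedge\dots\wedge\dd f_k$, for which
$|\omega|^2=\Delta_f$. The two forms
\[
\partial_\theta\varphi(f)\,\omega
\qquad\text{and}\qquad
\varphi(g)\,\dd g_1\wedge\dots\wedge\dd g_k-\varphi(f)\,\omega
\]
are exact, and have primitives that contain no derivative of $\varphi$. We pair
them with $\omega/\max(|\omega|^2,\varepsilon)$ and integrate by parts once.
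The first gives Theorem~\ref{main} and the second gives Theorem~\ref{sob}.
Neither the inverse nor the adjugate of the Malliavin matrix appears. Only $f$
is differentiated twice and only $\Delta_f$ enters a denominator, which is why
Theorem~\ref{sob} needs so little from $g$.

The modulus $\sigma_f$, the splitting according to the size of $\Delta_f$, the
smoothing step and the passage to polynomials follow \cite{BKZ,K19,K23,KZ}.
We prove all that we need of them. Differential forms on Gaussian spaces
\cite{Sh}, Cartan's homotopy formula and the divergence structure of Jacobians
(see, e.g., \cite{BN}) are classical. Section~\ref{compare} checks that all six
theorems of \cite{KZ} are recovered in full.

\section{Integration by parts}

In this section $\gamma$ is the standard Gaussian measure on $\R^n$, $n\ge k$,
so that $L=\sum_i(\partial_i^2-x_i\partial_i)$, and
$f\in C_b^\infty(\R^n,\R^k)$.

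The basis forms $\dd x_I$ are orthonormal, and vectors are identified with
$1$-forms. The contraction $\iota_u$ is the adjoint of $\xi\mapsto u\wedge\xi$,
and both maps have norm at most $|u|$. The contraction $\iota_i$ with the $i$th
basis vector satisfies $\iota_i(u\wedge\xi)=u_i\xi-u\wedge\iota_i\xi$. Since
$\dd=\sum_i\dd x_i\wedge\partial_i$, ordinary Gaussian integration by parts
gives
\begin{equation}\label{ibp}
\E\langle\dd\eta,\xi\rangle=\E\langle\eta,\delta\xi\rangle,
\qquad
\delta\xi:=\sum_i\iota_i(x_i\xi-\partial_i\xi),
\end{equation}
for forms with bounded Lipschitz coefficients. Put
\[
\omega=\dd f_1\wedge\dots\wedge\dd f_k,\qquad
\omega_j=(-1)^{j-1}\,\dd f_1\wedge\dots\wedge\widehat{\dd f_j}
\wedge\dots\wedge\dd f_k ,
\]
where the hat marks an omitted factor. Then $|\omega|^2=\Delta_f$ and
$\dd\omega_j=0$. Replacing the $j$th factor of $\omega$ by a $1$-form $u$ gives
$u\wedge\omega_j$. The chain and product rules therefore give
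\begin{equation}\label{rules}
\dd\bigl(\varphi(f)\,\omega_j\bigr)=(\partial_j\varphi)(f)\,\omega,\qquad
\iota_i\omega=\sum_j\partial_if_j\,\omega_j,\qquad
\partial_i\omega=\sum_j\dd(\partial_if_j)\wedge\omega_j .
\end{equation}
Inserting the last two identities into the definition of $\delta$, we get
\begin{equation}\label{delta}
\delta\omega=-\sum_jLf_j\,\omega_j
+\sum_{i,j,l}\partial_i\partial_lf_j\;\dd x_l\wedge\iota_i\omega_j .
\end{equation}

Up to constants depending on $k$, the next lemma is just the triangle
inequality in these formulas. We choose coordinates only to keep the final
constant linear in $k$, as it is in \cite{KZ}, where the
arithmetic--geometric mean inequality is used for the same purpose.

\begin{lemma}\label{point}
Let $m=2(|Df|^2/k)^{(k-1)/2}$, with $m=2$ if $k=1$. For $v\in\R^k$ and unit
$u\in\R^n$,
\[
\Bigl|\sum_jv_j\omega_j\Bigr|\le m|v|,\qquad
|\partial_u\omega|\le\sqrt k\,m|D^2f|,\qquad
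|\delta\omega|\le m\bigl(|Lf|+\sqrt{2k}\,|D^2f|\bigr).
\]
\end{lemma}

\begin{proof}
The statement is invariant under orthogonal changes of coordinates in $\R^n$.
It is also invariant under $f\mapsto Uf$ with $U\in SO(k)$: this fixes $\omega$
and multiplies the column $(\omega_j)$ by the cofactor matrix of $U$, which is
$U$. By the singular value decomposition we may thus assume that
$\dd f_j=\lambda_j\,\dd x_j$ at the given point. There
$\omega_j=\mu_j\,\iota_j\Omega$, where
$\Omega=\dd x_1\wedge\dots\wedge\dd x_k$ and $\mu_j=\prod_{i\ne j}\lambda_i$.
We have $|\mu_j|\le m$. This is clear for $k=1$, and for $k\ge2$
\[
\mu_j^2\le\Bigl(\frac{|Df|^2}{k-1}\Bigr)^{k-1}
\le e\Bigl(\frac{|Df|^2}{k}\Bigr)^{k-1}\le m^2 .
\]
The forms $\iota_j\Omega$, $j\le k$, are orthonormal, which gives the first
bound. The second follows from \eqref{rules}, since
$\sum_j|D^2f_j|\le\sqrt k\,|D^2f|$.

For the third, note that each $\dd x_l\wedge\iota_i\iota_j\Omega$ is $0$ or
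some $\pm\dd x_I$. A given $I$ arises from at most $2(k-1)$ triples $(i,j,l)$,
because the choice of $l\in I$ determines the set $\{i,j\}$. By Cauchy--Schwarz
in each coefficient, the second sum in \eqref{delta} has norm at most
$\sqrt{2k}\,m|D^2f|$. The first sum has norm at most $m|Lf|$.
\end{proof}

For $\varepsilon>0$ set
\[
\psi=\frac1{\max(\Delta_f,\varepsilon)},\qquad
\chi=1-\psi\Delta_f,
\qquad\text{so that}\qquad
0\le\chi\le\mathbf 1_{\{\Delta_f\le\varepsilon\}} .
\]

\begin{lemma}\label{key}
Let $K=m(|Lf|+4\sqrt k\,|D^2f|)$. Every $(k-1)$-form $\eta$ with coefficients
in $C_b^\infty$ satisfies
\begin{equation}\label{keyineq}
\bigl|\E\,\psi\langle\dd\eta,\omega\rangle\bigr|
\le\E\bigl[\psi\,|\eta|\,K\bigr].
\end{equation}
If \eqref{B} holds with $p\ge2k$, then $\|m\|_{p/(k-1)}\le2b^{k-1}$ and
$\|K\|_{p/k}\le10kb^k$ \textup{(}here $p/0=\infty$\textup{)}.
\end{lemma}

\begin{proof}
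The function $\psi=\max(|\omega|,\sqrt\varepsilon)^{-2}$ is bounded and
Lipschitz, and Lemma~\ref{point} gives
$|\nabla\psi|\le2\psi^{3/2}\sqrt k\,m|D^2f|$ almost everywhere. Since
$\psi^{1/2}|\omega|\le1$,
\[
|\delta(\psi\omega)|=|\psi\,\delta\omega-\iota_{\nabla\psi}\omega|
\le\psi|\delta\omega|+2\psi\sqrt k\,m|D^2f|\le\psi K .
\]
Now apply \eqref{ibp} with $\xi=\psi\omega$. Under \eqref{B}, the triangle
inequality in $L^{p/2}$ shows that $|Df|$, $|D^2f|$ and $|Lf|$ have $L^p$ norm
at most $\sqrt k\,b$. This gives the bound on $m$, and H\"older's inequality
gives $\|K\|_{p/k}\le2b^{k-1}(\sqrt k+4k)b\le10kb^k$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Part (a)}
We claim that \eqref{B} alone implies
\begin{equation}\label{sigma}
\sigma_f(t)\le\E\chi+20kb^{2k-1}t\,\|\psi\|_q\qquad(t,\varepsilon>0).
\end{equation}
Fix $\varphi$ and $\theta$ as in the definition of $\sigma_f(t)$. Suppose first
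that $f$ is cylindrical. After orthonormalizing the functionals on which $f$
depends, and adding dummy variables if needed, we are in the setting of
Section~2. By \eqref{rules} and Lemma~\ref{point}, the form
$\eta=\varphi(f)\sum_j\theta_j\omega_j$ satisfies
$\dd\eta=\partial_\theta\varphi(f)\,\omega$ and $|\eta|\le tm$. Since
$\frac1q+\frac{k-1}p+\frac kp=1$, Lemma~\ref{key} and H\"older's inequality give
\[
\E\,\partial_\theta\varphi(f)
=\E\bigl[\chi\,\partial_\theta\varphi(f)\bigr]
 +\E\,\psi\langle\dd\eta,\omega\rangle
\le\E\chi+20kb^{2k-1}t\,\|\psi\|_q .
\]
A general $f$ is a $W^{2,p}$ limit of cylindrical mappings, which satisfy
\eqref{B} with $b+o(1)$. These mappings and their Malliavin determinants
converge in probability. As $\partial_\theta\varphi(f)$, $\chi$ and $\psi$ are
bounded continuous functions of $(f,\Delta_f)$, the resulting bound on
$\E\,\partial_\theta\varphi(f)$ passes to the limit. This proves \eqref{sigma}.

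It remains to choose $\varepsilon$. We use only \eqref{S} and the relations
\begin{equation}\label{exps}
1\le q<\infty,\qquad 0<\varkappa<q,\qquad
\frac1\alpha=1+\frac1\varkappa-\frac1q .
\end{equation}
They imply $\alpha<1$, $\alpha\le\varkappa$ and
$\frac q{q-\varkappa}=\frac{\alpha}{\varkappa(1-\alpha)}\le\frac1{1-\alpha}$.
Put $w=a\varepsilon^\varkappa$. Then $\E\chi\le w$ and
\begin{equation}\label{layer}
\E\psi^q=q\int_\varepsilon^\infty y^{-q-1}\gamma(\Delta_f\le y)\,dy
\le\frac q{q-\varkappa}\,w\,\varepsilon^{-q},
\end{equation}
so $\|\psi\|_q\le(1-\alpha)^{-1}a^{1/\varkappa}w^{1-1/\alpha}$. Given $T>0$,
choose $\varepsilon$ so that $w=(a^{1/\varkappa}T/(1-\alpha))^\alpha$. Then
\begin{equation}\label{opt}
\E\chi+T\|\psi\|_q\le2w
=2\Bigl(\frac{a^{1/\varkappa}T}{1-\alpha}\Bigr)^\alpha .
\end{equation}
With $T=20kb^{2k-1}t$, this and \eqref{sigma} prove (a).

\subsection*{Part (b)}
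This is the standard smoothing step. Let $\varphi\in C_0^\infty(\R^k)$ with
$|\varphi|\le1$, and let $0<t\le1$. Put
$\varphi_t(y)=\int\varphi(y+tz)\,\gamma_k(dz)$, where $\gamma_k$ is the
standard Gaussian measure on $\R^k$. For $z\ne0$ and $\theta=z/|z|$, the
functions
\[
y\mapsto\pm\frac1{2+|z|}\int_0^{t|z|}\varphi(y+\tau\theta)\,d\tau
\]
are admissible in the definition of $\sigma_f(t)$. Hence
$|\E[\varphi(f+tz)-\varphi(f)]|\le(2+|z|)\sigma_f(t)$. Averaging over $z$ gives
$|\E[\varphi_t(f)-\varphi(f)]|\le3\sqrt k\,\sigma_f(t)$, and likewise for $g$.

Next,
$\partial^\nu\varphi_t(y)=t^{-|\nu|}\int\varphi(y+tz)H_\nu(z)\,\gamma_k(dz)$,
where the Hermite polynomials $H_\nu$ are orthogonal with squared norms $\nu!$.
By Bessel's inequality,
\[
|D^j\varphi_t|^2=\sum_{|\nu|=j}\frac{j!}{\nu!}\,|\partial^\nu\varphi_t|^2
\le j!\,t^{-2j}.
\]
The Schwartz function $\varphi_t$ is a limit of $C_0^\infty$ functions in the
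$C^r$ norm, so it may be used to test $d_r$. Therefore
\begin{equation}\label{smooth}
\TV(f,g)\le3\sqrt k\,\bigl(\sigma_f(t)+\sigma_g(t)\bigr)
+\sqrt{r!}\;t^{-r}d_r(f,g)\qquad(0<t\le1).
\end{equation}
Insert (a) and take $t=(d_r(f,g)/2)^{1/(r+\alpha)}\le1$, or let $t\to0$ if
$d_r(f,g)=0$. \qed

\section{Proof of Theorem \ref{sob}}

Now let $q=p/(p-2k)$. Then \eqref{exps}, and hence \eqref{opt}, holds with
$\beta$ in place of $\alpha$. The case $\rho=0$ is trivial. So it suffices to
prove, for $\varepsilon>0$ and $\varphi\in C_0^\infty(\R^k)$ with
$|\varphi|\le1$, that
\begin{equation}\label{two}
\E[\varphi(g)-\varphi(f)]\le2\,\E\chi+66k^{3/2}b^{2k-1}\rho\,\|\psi\|_q .
\end{equation}
Approximating $f$ in $W^{2,p}$ and $g$ in $W^{1,p}$ as above, we may assume
that $f,g\in C_b^\infty(\R^n,\R^k)$.

Since $|\omega|\le\prod_j|\nabla f_j|$, we have $\|\omega\|_{p/k}\le b^k$, and so
\[
1=\E\chi+\E\,\psi|\omega|^2\le\E\chi+b^{2k}\|\psi\|_q .
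\]
If $\rho\ge b/k$, the right side of \eqref{two} is therefore at least $2$, and
we are done. Assume $\rho<b/k$.

Let $h=g-f$ and $f^\tau=f+\tau h$ for $0\le\tau\le1$. Define $\omega^\tau$,
$\omega_j^\tau$ and $m^\tau$ from $f^\tau$ as in Section~2. The product rule
and the first identity in \eqref{rules} give
\[
\partial_\tau\omega^\tau=\sum_j\dd h_j\wedge\omega_j^\tau,\qquad
\partial_\tau\bigl(\varphi(f^\tau)\,\omega^\tau\bigr)
=\dd\Bigl(\varphi(f^\tau)\sum_jh_j\omega_j^\tau\Bigr).
\]
Integrating in $\tau$ yields the homotopy formula
\[
\varphi(g)\,\omega^1-\varphi(f)\,\omega=\dd\eta,\qquad
\eta=\int_0^1\varphi(f^\tau)\sum_jh_j\omega_j^\tau\,d\tau .
\]
Pairing it with $\psi\omega$ and using $\psi|\omega|^2=1-\chi$, we obtain
\begin{equation}\label{split}
\varphi(g)-\varphi(f)=\bigl(\varphi(g)-\varphi(f)\bigr)\chi
+\psi\langle\dd\eta,\omega\rangle
-\varphi(g)\,\psi\langle\omega^1-\omega,\omega\rangle .
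\end{equation}
Since $\|\nabla f_j^\tau\|_p\le(1+1/k)b$, we have
$\|m^\tau\|_{p/(k-1)}\le2e\,b^{k-1}\le6b^{k-1}$. Also
$\|h\|_p\le\sqrt k\,\rho$ and $\sum_j\|\nabla h_j\|_p\le k\rho$. The first
bound of Lemma~\ref{point} now gives
\[
\|\eta\|_{p/k}\le6\sqrt k\,b^{k-1}\rho,\qquad
\|\omega^1-\omega\|_{p/k}\le6k\,b^{k-1}\rho .
\]
By Lemma~\ref{key} and H\"older's inequality, the three terms on the right of
\eqref{split} have expectations at most
\[
2\,\E\chi,\qquad 60k^{3/2}b^{2k-1}\rho\,\|\psi\|_q,\qquad
6k\,b^{2k-1}\rho\,\|\psi\|_q .
\]
This proves \eqref{two}. \qed

\section{Polynomial mappings}

Let $\mathcal P_d$ be the sum of the Wiener chaoses of orders at most $d$.
For $d\ge2$ and $a_0,b_0>0$, consider the condition
\begin{equation}
f_j\in\mathcal P_d,\qquad \operatorname{Var}f_j\le b_0\quad(1\le j\le k),
\qquad \E\Delta_f\ge a_0 .\tag{P}\label{P}
\end{equation}
Put $\ell(x)=1+\max(0,\ln(1/x))$ and
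\[
\varkappa=\frac1{2k(d-1)},\qquad R=\frac{b_0^{k-1/2}}{a_0},\qquad
s=\bigl(k-\tfrac12\bigr)d\varkappa,\qquad s'=kd\varkappa .
\]
Note that $s<s'\le1$. Below, $C$ denotes absolute constants, and a right side
is read as $0$ when the distance in it vanishes.

\begin{corollary}[{\cite[Theorems 4.2, 5.2 and 6.4]{KZ}}]\label{poly}
Let $f$ satisfy \eqref{P}.
\begin{enumerate}
\item[(i)] For all $t>0$, $\ \sigma_f(t)\le Ckd\,\ell(Rt)^s(Rt)^\varkappa$.
\item[(ii)] If $g$ also satisfies \eqref{P}, then, writing $d_r=d_r(f,g)$,
\[
\TV(f,g)\le C\bigl(k^{3/2}d\,(1+R^\varkappa)+\sqrt{r!}\,\bigr)\,
\ell(d_r/2)^s\,d_r^{\,1/(2rk(d-1)+1)} .
\]
\item[(iii)] If $g_1,\dots,g_k\in\mathcal P_d$ and
$\rho_2=\max_j\|f_j-g_j\|_2$, then
\[
\TV(f,g)\le Ckd\,\ell(R\rho_2)^{s'}(R\rho_2)^\varkappa .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We use the same two classical facts as \cite{KZ}. For $F\in\mathcal P_N$,
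$N\ge1$, $p\ge2$ and $\varepsilon>0$,
\[
\|F\|_p\le(p-1)^{N/2}\|F\|_2,\qquad
\|F\|_1^{1/N}\,\gamma(|F|\le\varepsilon)\le cN\varepsilon^{1/N},
\]
where $c\ge1$ is absolute. The first is hypercontractivity
\cite[Theorem~5.10 and Remark~5.11]{J}. The second is the Carbery--Wright
inequality \cite{CW}, which is dimension-free and so extends to $\mathcal P_N$
by approximation.

For $F\in\mathcal P_d$, the chaos expansion shows that $F$, $\nabla F$, $D^2F$
and $LF$ have $L^2$ norm at most $d\|F\|_2$. Their $L^p$ norms are then at most
$dp^{d/2}\|F\|_2$, by hypercontractivity for each coordinate and the triangle
inequality in $L^{p/2}$. Applied to $f_j-\E f_j$, this gives \eqref{B} with
$b=dp^{d/2}\sqrt{b_0}$. In (iii) it also gives $\rho\le2dp^{d/2}\rho_2$. Since
$\Delta_f\in\mathcal P_{2k(d-1)}$, condition \eqref{S} holds with
$a=(c/\varkappa)a_0^{-\varkappa}$.

For $p>2k$, the exponents of Theorems~\ref{main} and~\ref{sob} satisfy
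$\varkappa-1/p\le\beta\le\alpha\le\varkappa\le\frac12$. Moreover
$(k^{3/2}d^{2k})^\varkappa\le C$ and $c/\varkappa\le Ckd$. The two theorems
thus give
\[
\sigma_f(t)\le Ckd\,p^{s}(Rt)^\alpha,\qquad
\TV(f,g)\le Ckd\,p^{s'}(R\rho_2)^\beta .
\]
Let $x>0$ stand for $Rt$ or $R\rho_2$. If $x<e^{-2k}$, take $p=\ln(1/x)$. Then
$x^\alpha\le x^\beta\le x^{\varkappa-1/p}=ex^\varkappa$, and (i) and (iii)
follow. If $x\ge e^{-2k}$, then $x^\varkappa\ge1/e$, and they follow from
$\sigma_f\le1$ and $\TV\le2$.

For (ii), decrease $a_0$ so that $R$ becomes $\max(R,1)$. Then
$\ell(Rt)\le\ell(t)$. Insert (i) into \eqref{smooth} with
$t=(d_r/2)^{1/(r+\varkappa)}$, and note that $\ell(t)\le\ell(d_r/2)$. If
$d_r=0$, let $t\to0$ instead.
\end{proof}

\section{Comparison with the statements of Kosov and Zhukova}\label{compare}

The Sobolev hypothesis of \cite{KZ} is
$\max(\|f_j\|_{W^{2,p}},\|Lf_j\|_p)\le b$, which implies \eqref{B}. The metric
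$d_r$ of \cite{KZ} constrains each partial derivative of $\varphi$ separately,
so it is at least as large as ours. The theorem numbers below refer to
\cite{KZ}.

\smallskip\noindent\emph{Theorem 4.1.}
Its first assertion is
\[
\sigma_f(t)\le\gamma(\Delta_f\le2\varepsilon)+128kb^{2k-1}t
\Bigl(\int_\varepsilon^\infty y^{-q-1}\gamma(\Delta_f\le y)\,dy\Bigr)^{1/q}.
\]
This follows from \eqref{sigma}, the equality in \eqref{layer}, and
$q^{1/q}\le2$. Its second assertion is our Theorem~\ref{main}(a) with $512$ in
place of $2\cdot20^\alpha\le40$.

\smallskip\noindent\emph{Theorem 5.1.}
Its constant for the Kantorovich--Rubinstein distance is
$2^{14}k^{7/2}(q-\varkappa)^{-1}(a+b^p+1)$. For $d_r$, the factor
$2^{14}k^{7/2}$ is replaced by an unspecified $C(r,k)$. Young's inequality
gives $a^{\alpha/\varkappa}b^{(2k-1)\alpha}\le a+b^p$. Since
$\varkappa/\alpha\le q\le2k$, we also have
\[
1\le\frac1{1-\alpha}=\frac\varkappa\alpha\cdot\frac q{q-\varkappa}
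\le\frac{4k^2}{q-\varkappa}.
\]
So the constant in our Theorem~\ref{main}(b) is at most
$960k^{7/2}(q-\varkappa)^{-1}(a+b^p+\sqrt{r!}\,)$.

\smallskip\noindent\emph{Theorem 6.3.}
For $\varkappa<1$ it bounds $\TV(f,g)$ by
$176k^4(1-\varkappa)^{-1}(a^{1/\varkappa}b^{2k-1}\rho)^\beta$. Since
$\beta\le\varkappa$, our Theorem~\ref{sob} gives this with $132k^{3/2}$ in
place of $176k^4$.

\smallskip\noindent\emph{Theorems 4.2, 5.2 and 6.4.}
Their logarithmic forms follow from parts (i), (ii) and (iii) of
Corollary~\ref{poly}, respectively. In (iii) we have $kd$ where \cite{KZ} has
$k^5d$. Each theorem also has a power form, in which the exponent is lowered by
some $\zeta\in(0,1)$, remaining positive, and the logarithmic factor is
replaced by $\zeta^{-s}$ or $\zeta^{-s'}$. These forms follow from
$\ell(x)\le\zeta^{-1}x^{-\zeta}$ for $0<x\le1$, together with $s,s'\le1$. When
the argument $x$ of $\ell$ exceeds $1$, they are trivial.

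\end{document}
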